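# Optimal Repair of Information Leaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to repair a finite-state reactive system so that it satisfies an LTL specification and leaks as little as possible to an adaptive attacker. Repairs may use unbounded memory. We show that the optimal leakage after $n$ rounds is always $n\log\lambda+d\log n$ bits, where the algebraic integer $\lambda$ and the natural number $d$ are computable. No correct deterministic repair beats this bound by more than an additive constant. Some correct repair meets it up to an additive term that grows as slowly as one likes. For randomized repairs, we show that the optimal leakage rate is computable to any precision. In both models, finite-state repairs come arbitrarily close to the optimal rate.

## 1 Introduction

*Information-flow policies* limit what an observer of a system can learn about its secrets. They are hyperproperties [11], that is, they constrain sets of traces. The best-known policy, *noninterference*, requires executions with the same public inputs $i$ to produce the same observations $o$. In HyperLTL [10], it reads

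$$\forall\pi.\forall\pi'.\ \square(i_\pi=i_{\pi'})\Rightarrow\square(o_\pi=o_{\pi'}).$$

Bonakdarpour and Finkbeiner [6] introduced *program repair* for such policies. They classified the complexity of deciding whether a Kripke structure can be made to satisfy a HyperLTL formula by deleting transitions. Their work, like the work on HyperLTL synthesis [7,13], answers a yes-or-no question about a fixed policy. For many systems the answer is no, because the required functionality reveals something by itself. The designer then needs to know how small the leak can be made, and how to achieve this.

Quantitative information flow provides the measure [18,26]. Mestel [23] showed that a *given* deterministic finite-state system leaks either $O(\log n)$ or $\Theta(n)$ bits in $n$ rounds. Mitigation schemes obtain good bounds for particular services [3,19]. To our knowledge, no algorithm was known that minimizes leakage over *all* correct implementations of a temporal specification.

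In this paper, we solve this problem for finite-state reactive systems and arbitrary LTL specifications. There are three obstacles. Asymptotic leakage depends on unboundedly many traces at once. Liveness can force a leak that no finite horizon forces. Finally, every finite-state repair may leak linearly although the optimum is far below $\log n$. Table 1 summarizes the results.

| | **Safety** | **General LTL** |
|---|---|---|
| Every deterministic repair leaks at least | $n\log\lambda+d\log n-O(1)$ *(Theorem 1)* | $n\log\lambda+d\log n-O(1)$ *(Theorem 2)* |
| This is attained up to | $O(1)$, with finite memory *(Theorem 1)* | any unbounded term *(Theorem 2)* |
| Least constant bound on leakage | computable *(Theorem 3)* | computable *(Theorem 3)* |
| Best rate with finite memory | $\log\lambda$ *(Theorem 1)* | infimum $\log\lambda$ *(Theorem 4)* |
| Best rate with randomization | computable to any precision *(Theorem 4)* | computable to any precision *(Theorem 4)* |

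*Table 1. Optimal leakage in bits after $n$ rounds. The numbers $\lambda$ and $d$ are computable from the system and the specification.*

- **Safety.** Repair reduces to a game in which one player minimizes the growth of a tree. We determine this growth up to a constant factor.
- **General specifications.** We express the optimum as a nested fixpoint over safety games. The optimal repair meets its liveness obligations for one small family of executions at a time. As a consequence, the optimal leakage is constant, unbounded but arbitrarily slow, logarithmic, or linear, and we can decide which.
- **Finite-state and randomized repairs.** The same fixpoint yields nearly optimal finite-state repairs. It also applies to repairs that add noise, which can leak strictly less.

*Organization.* Section 2 introduces Kripke structures and branching games. Section 3 gives an example, and Section 4 states the problem. Sections 5 and 6 treat safety and general specifications. Section 7 treats finite-state and randomized repairs. Section 8 discusses related work, and Section 9 concludes.

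## 2 Preliminaries

### 2.1 Kripke Structures and Specifications

Let $I$, $H$, $C$ and $O$ be finite nonempty sets of *public inputs*, *secret inputs*, *choices* and *observations*.

**Definition 1.** A *Kripke structure with inputs* is a tuple $\mathcal K=\langle S,s_{init},\delta,L,obs\rangle$, where

- $S$ is a finite set of states, and $s_{init}\in S$;
- $\delta:S\times I\times H\times C\to S$ is the transition function;
- $L:S\to2^{AP}$ labels states with atomic propositions, and $obs:S\to O$.

In each round, the attacker supplies $i\in I$, a high user supplies $h\in H$, and the system chooses $c\in C$. The state changes from $s$ to $s'=\delta(s,i,h,c)$, and the attacker observes $obs(s')$. We regard $\mathcal K$ as a multigraph with one edge for each $(s,i,h,c)$. A *run* is an infinite path from $s_{init}$. The *view* of a path is its sequence of pairs $(i,obs(s'))$.

A *specification* $\varphi$ is an LTL formula, or any $\omega$-regular property, over the labels. An illegal choice can be modeled by a sink that violates $\varphi$.

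In a graph whose edges have *priorities* in $\{1,\dots,p\}$, an infinite path is *accepting* if the largest priority that occurs infinitely often is even. Every $\omega$-regular language has a deterministic parity automaton [24]. By taking a product, we assume that the edges of $\mathcal K$ have priorities and that a run satisfies $\varphi$ iff it is accepting.

We use two further standard facts. In a parity game with finitely many priorities, on a finite or infinite graph, the winner has a positional winning strategy [12,30]. The first-order theory of the reals has effective quantifier elimination [27].

### 2.2 Branching Games

A *tree from $v$* in a graph is a nonempty prefix-closed set $T$ of finite paths from $v$, each of which has a proper extension in $T$. These paths are the *nodes*, and the length $|u|$ of a node is its *depth*. The *residual* at a node $u$ is $T_u=\{u':uu'\in T\}$. A *branch* is an infinite path whose finite prefixes are in $T$. The tree is *accepting* if all its branches are.

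**Definition 2.** A *branching game* is a finite multigraph with edge priorities and no dead ends. Its vertex set $V$ is partitioned into *min*, *max* and *sum* vertices.

- A *strategy* is a tree that continues along exactly one edge at min vertices, and along all edges elsewhere.
- An *attack* on a strategy $T$ is a subtree that continues along exactly one edge at max vertices, and along all edges of $T$ elsewhere.
- The *width* $w_T(n)$ is the largest number of nodes of depth $n$ in an attack on $T$.

A strategy is *positional* if its edge at a min vertex depends only on that vertex. We write $\Delta$ for the largest out-degree.

The width is nondecreasing. It satisfies $w_T(0)=1$ and

$$w_T(n+1)=\begin{cases}\sum_e w_{T_e}(n)&\text{if the root is a sum vertex,}\\ \max_e w_{T_e}(n)&\text{otherwise,}\end{cases}\tag{1}$$

where $e$ ranges over the nodes of depth one. For $x\in[0,\infty]^V$, let $F(x)_v$ be the minimum, maximum or sum of $x_{v'}$ over the edges from $v$ to $v'$, according to the type of $v$. By (1), every strategy $T$ from $v$ and every $u\in T$ satisfy

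$$w_T(n)\ge F^n(\mathbf 1)_v\qquad\text{and}\qquad w_T(|u|+n)\ge w_{T_u}(n).\tag{2}$$

A *growth class* is a function $g(n)=(n+1)^d\lambda^n$ with $\lambda\ge1$ and $d\in\mathbb N$. Growth classes are linearly ordered by asymptotic growth. A function $f:\mathbb N\to\mathbb N_{>0}$ is *slow* if it is nondecreasing and unbounded. Lower bounds written with $\Omega$ hold for all large $n$. Logarithms have base 2.

## 3 Motivating Example

Consider a conference management system, in the spirit of [6]. In each round, the secret input says whether a review has changed. The system decides whether to refresh a public "last modified" stamp. It may refresh only if some change is unpublished, and a refresh publishes all changes so far. Let $W(n)$ be the number of refresh patterns that an author can see in $n$ rounds. The leakage is $\log W(n)$, and its optimum depends on the specification.

1. *Every change is published in the same round or the next.* Refreshing only in even rounds gives $W(n)=2^{\lfloor n/2\rfloor}$. This is optimal: if changes occur only in odd rounds, each of them can be read off the pattern.

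2. *The first change is published immediately.* The optimum is $W(n)=n+1$.

3. *Every change is eventually published.* No repair keeps $W$ bounded. Refreshing only at times $t_1<t_2<\cdots$ gives $W(n)\le2^{|\{j:t_j\le n\}|}$, which grows as slowly as we wish. A repair with finite memory, however, must publish an isolated change within a bounded number of rounds. It therefore leaks $\Omega(n)$ bits.

4. *From some round on, requirement 1 holds.* The system may stay silent for any finite time. Still, there must be a history after which it never misses a deadline, since otherwise it can be made to miss infinitely many. The optimum is again $\Theta(2^{n/2})$.

Noise can help. Suppose that in each round the system must publicly select one of three reviewers, avoiding one who is secretly in conflict. Every deterministic repair leaks at least one bit per round. Selecting uniformly among the two eligible reviewers leaks only $\log\frac32$ bits per round, in the measure of Section 7.

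## 4 Problem Statement

A *repair* of $\mathcal K$ is a function $\sigma:(I\times H)^+\to C$ that resolves each choice from the inputs so far. It accepts all inputs, and its runs are runs of $\mathcal K$. It is *correct* if all its runs satisfy $\varphi$, and *finite-state* if a Mealy machine computes it. Until Section 7, all repairs are deterministic.

An *attacker* is a function $\alpha:O^*\to I$. Define

$$W_\sigma(n)=\max_\alpha\big|\{o\in O^n:\ \text{some secret inputs produce }o\text{ under }\sigma\text{ and }\alpha\}\big|.$$

The *leakage* of $\sigma$ after $n$ rounds is $\log W_\sigma(n)$. This is the min-entropy capacity of the repaired system [23,26]. Noninterference is the case $W_\sigma\equiv1$.

The *optimal repair problem* is to determine the least possible growth of $W_\sigma$ over all correct repairs, and to construct a repair that achieves it. Whether any correct repair exists is decided by an ordinary parity game on $\mathcal K$. We assume from now on that one exists.

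**Lemma 1.** *One can construct a branching game $\mathcal G$ with a vertex $v_0$ such that:*

1. *for every correct repair $\sigma$, some accepting strategy $T$ from $v_0$ has $w_T(3n)\le W_\sigma(n)$ for all $n$;*
2. *for every accepting strategy $T$ from $v_0$, some correct repair $\sigma$ has $W_\sigma(n)=w_T(3n)$ for all $n$. The repair is finite-state, or computable, if $T$ is.*

*Proof.* A *rule* is a map $r:S\times I\times H\to C$. Call a repair *view-based* if the rule that it applies in each round depends only on the view so far.

Let $\sigma$ be correct, and let $\mathcal V$ be the set of its finite views. Consider the parity game on positions $(y,s)\in\mathcal V\times S$. The opponent picks $(i,h)$, and the system must pick a choice that keeps the view in $\mathcal V$. The system wins by playing $\sigma$, so it wins positionally. A positional winning strategy is a correct view-based repair whose views lie in $\mathcal V$. It leaks no more than $\sigma$, so it suffices to consider view-based repairs.

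Consider infinite words of triples $(r,i,o)$. A run *fits* such a word if it has the given view and applies the given rules. The words fitted by some nonaccepting run form an $\omega$-regular language, since an automaton can guess the run. Let $\mathcal D$ be a deterministic parity automaton for the complement.

The min vertices of $\mathcal G$ are the pairs $(B,q)$, where $\emptyset\ne B\subseteq S$ and $q$ is a state of $\mathcal D$. Let $v_0=(\{s_{init}\},q_{init})$. From $(B,q)$, an edge leads to a max vertex $(B,q,r)$ for each rule $r$. From there, an edge leads to a sum vertex $(B,q,r,i)$ for each $i$. These edges have priority 1. The sum vertex has one edge for each $o$ such that

$$B'=\{\delta(s,i,h,r(s,i,h)):s\in B,\ h\in H\}\cap obs^{-1}(o)$$

is nonempty. This edge leads to $(B',q')$, where $q'$ is the successor of $q$ on $(r,i,o)$, and it has the priority of that transition of $\mathcal D$.

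Strategies from $v_0$ correspond to view-based repairs. Nodes of depth $3n$ correspond to views of length $n$, and attacks correspond to attackers. The runs of the repair are exactly the runs that fit some branch. Hence the repair is correct iff the strategy is accepting. ∎

## 5 Optimal Repair for Safety Specifications

### 5.1 Games without Priorities

We first ignore the priorities. Besides the optimal growth, we extract a decomposition of the optimal strategy that Section 6 will need.

**Proposition 1.** *For each vertex $v$ of a branching game, one can compute a growth class $g_v(n)=(n+1)^{d_v}\lambda_v^n$ and a positional strategy $T$ from $v$ such that*

$$F^n(\mathbf 1)_v=\Theta(g_v(n))\qquad\text{and}\qquad w_T(n)=\Theta(g_v(n)).$$

*The number $\lambda_v$ is an algebraic integer. Moreover, the nodes of $T$ are partitioned into* lineages *such that:*

- **(L1)** *each lineage is connected in $T$, and every branch eventually stays in one lineage;*
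- **(L2)** *for some constant $\kappa$, every attack contains at most $\kappa\lambda_v^n$ nodes of depth $n$ from each lineage.*

*Proof.* For $z>0$, let $R(z)$ be the least $x\in[0,\infty]^V$ with $x\ge\mathbf 1+zF(x)$. It satisfies this with equality and is nondecreasing in $z$. It is finite for $z<1/\Delta$, and all its coordinates are infinite for $z\ge1$. Let

$$z_v=\sup\{z:R(z)_v<\infty\},\qquad\lambda=\lambda_v=1/z_v\ge1 .$$

We argue by induction on the finitely many values $z_v$, in increasing order.

*Step 1: a rational solution.* Let $U=\{v':z_{v'}\ge z_v\}$. For $z$ slightly below $z_v$, this is the set of finite coordinates of $R(z)$. Hence all edges from max and sum vertices of $U$ stay in $U$, and each min vertex of $U$ has an edge into $U$. Let $F_U$ be the operator of the game restricted to $U$. The restriction $x$ of $R(z)$ to $U$ solves $x=\mathbf 1+zF_U(x)$.

Select an edge that attains the extremum at each min and max vertex. Then $x=\mathbf 1+zMx$ for a nonnegative integer matrix $M$. Since $x>0$ and $zMx<x$ in every coordinate, $\mathrm{Id}-zM$ is invertible.

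One selection occurs for a sequence of values $z$ increasing to $z_v$. Fix it, and put $Q(z)=(\mathrm{Id}-zM)^{-1}\mathbf 1$. A rational function has constant sign on a left neighborhood of $z_v$. Therefore, on such a neighborhood,

$$Q\ge\mathbf 1,\qquad Q=\mathbf 1+zF_U(Q),\qquad\text{and the selected edges attain the extrema.}\tag{3}$$

Put $t=1-\lambda z$. The Laurent expansion of $Q_{v'}$ in $t$ has a leading term $a(v')\,t^{-\mathrm{ord}(v')}$, with $a(v')>0$ and $\mathrm{ord}(v')\ge0$.

*Step 2: $\mathrm{ord}(v)\ge1$.* Let $x_{v'}=a(v')$ if $v'\in U$ has order 0, and let $x_{v'}=\infty$ otherwise. Letting $t\to0$ in (3) gives $x_{v'}=1+z_vF(x)_{v'}$ at the vertices of order 0. Hence $2x\ge\mathbf 1+zF(2x)$ for some $z>z_v$. So every vertex $v'$ of order 0 has $z_{v'}>z_v$, and $v$ is not one of them.

It follows that $\det(\mathrm{Id}-z_vM)=0$. Thus $\lambda$ is an eigenvalue of $M$, and so an algebraic integer. Put $d_v=\mathrm{ord}(v)-1$.

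*Step 3: the upper bound.* Let $T$ use the selected edges at min vertices. The order of a node is the order of its last vertex. By (3), the order never increases along $T$. Define the lineages as the maximal connected sets of nodes of equal order. This gives (L1).

For $v'\in U$, consider the edges allowed by $T$ whose targets have the same order as $v'$. Let $A(v')$ be the sum of the values $a$ of these targets if $v'$ is a sum vertex, and their maximum otherwise. Comparing leading coefficients in (3) gives

$$A(v')=\begin{cases}\lambda a(v')&\text{if }\mathrm{ord}(v')\ge1,\\ \lambda(a(v')-1)&\text{if }\mathrm{ord}(v')=0.\end{cases}$$

Fix an attack, and give a node of depth $n$ that ends in $v'$ the weight $\lambda^{-n}a(v')$. The total weight of a lineage does not increase from one depth to the next. For order 0, it shrinks by a fixed factor $\theta\in(0,1)$. So a lineage that starts at depth $n'$ has at most $\kappa\lambda^{n-n'}$ nodes of depth $n$, and at most $\kappa(\theta\lambda)^{n-n'}$ if its order is 0. This gives (L2).

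Let $m_j(n)$ be $\lambda^{-n}$ times the number of nodes of order $j$ and depth $n$ in the attack. Then $m_{\mathrm{ord}(v)}(n)\le\kappa$. Every other lineage starts at a child of a node of larger order. For $1\le j<\mathrm{ord}(v)$, we therefore have

$$m_j(n)\le\kappa\Delta\sum_{n'<n}\sum_{j'>j}m_{j'}(n'),\qquad m_0(n)\le\kappa\Delta\sum_{n'<n}\theta^{n-n'-1}\sum_{j'>0}m_{j'}(n').$$

Hence $m_j(n)=O(n^{\mathrm{ord}(v)-j})$ for $j\ge1$, and $m_0(n)=O(n^{d_v})$. The constants do not depend on the attack, so $w_T=O(g_v)$.

*Step 4: the lower bound.* For a rational function with Laurent expansion $q=\sum_jq_jt^{-j}$, define the polynomial

$$[q](n)=\sum_{j\ge1}q_j\binom{n+j-1}{j-1}.$$

This map is linear and sends constants to 0. By Pascal's rule, $[(1-t)q](n+1)=[q](n)$. If $q\ge0$ for small $t>0$, then $[q](n)\ge0$ for large $n$.

Let $y=[Q]$. Applying the map to $\lambda(Q-\mathbf 1)=(1-t)MQ$ gives $\lambda y(n+1)=My(n)$. Applying it to the inequalities in (3) shows that, for large $n$, we have $y(n)\ge0$ and the selected edges attain the extrema for $y(n)$. So, for some $n_0$,

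$$\lambda\,y(n+1)=F_U(y(n))\qquad(n\ge n_0).$$

By the induction hypothesis, $\lambda^{-n}F^n(\mathbf 1)_{v'}$ grows exponentially for $v'\notin U$. It is also positive. Choose $\epsilon>0$ such that $\epsilon y(n_0)\le\mathbf 1$ and

$$\epsilon\max_{v''\in U}y(n_0+n)_{v''}\le\lambda^{-n}F^n(\mathbf 1)_{v'}\qquad\text{for all }n\text{ and all }v'\notin U .$$

Induction on $n$ now gives $\lambda^{-n}F^n(\mathbf 1)\ge\epsilon y(n_0+n)$ on $U$. The last display covers the edges from min vertices that leave $U$. Since $y_v$ has degree $d_v$ and a positive leading coefficient, $F^n(\mathbf 1)_v=\Omega(g_v(n))$. Together with Step 3 and (2), this proves both estimates.

*Effectiveness.* The condition $R(z)_v<\infty$ is first-order over the reals, so all $z_v$ are computable. Steps 2–4 work for any selection that satisfies (3), and we find one by trying them all. ∎

### 5.2 Safety Specifications

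**Theorem 1.** *Let $\varphi$ be a safety specification. One can compute an algebraic integer $\lambda\ge1$, a number $d\in\mathbb N$, and a correct finite-state repair $\sigma$ with $W_\sigma(n)=O(n^d\lambda^n)$. Every correct repair $\sigma'$ has $W_{\sigma'}(n)=\Omega(n^d\lambda^n)$.*

*Proof.* After a product with an automaton for the bad prefixes, a run satisfies $\varphi$ iff it avoids a set of bad states. A strategy from $v_0$ in the game of Lemma 1 is then accepting iff it avoids the vertices $(B,q)$ in which $B$ contains a bad state. Delete all vertices from which no strategy avoids them. The strategies from $v_0$ in the remaining game are exactly the accepting ones. Apply Proposition 1 and (2), with $\lambda=\lambda_{v_0}^3$ and $d=d_{v_0}$. ∎

## 6 Optimal Repair for General Specifications

### 6.1 A Fixpoint over Safety Conditions

This subsection applies to any finite graph with priorities. The *level* of a finite path is its largest priority, or 0 if the path is empty. Let $0\le k\le p$, and let $Z_{k+1},\dots,Z_p$ be sets of vertices. A tree is *$k$-correct for $(Z_{k+1},\dots,Z_p)$* if:

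- **(C1)** every node of level $j>k$ ends in $Z_j$;
- **(C2)** every branch whose priorities are all at most $k$ is accepting.

Thus $p$-correct means accepting, and 0-correctness is a safety condition.

Let $\Phi(Z_1,\dots,Z_p)$ be a monotone map into sets of vertices. Put $X_0=\Phi$. For $k\ge1$, let $X_k(Z_{k+1},\dots,Z_p)$ be the greatest fixpoint if $k$ is even, and the least fixpoint if $k$ is odd, of

$$Z_k\mapsto X_{k-1}(Z_k,Z_{k+1},\dots,Z_p).$$

The set $X_p$ is computable whenever $\Phi$ is. When $k$ is fixed, we write $\bar Z$ for $(Z_{k+1},\dots,Z_p)$.

**Lemma 2.** *Let $\mathcal P$ be a family of trees that is closed under residuals. Suppose that every tree in $\mathcal P$ that is 0-correct for $(Z_1,\dots,Z_p)$ has its root in $\Phi(Z_1,\dots,Z_p)$. Then every accepting tree in $\mathcal P$ has its root in $X_p$.*

*Proof.* We show by induction on $k$ that a tree $T\in\mathcal P$ that is $k$-correct for $\bar Z$ has its root in $X=X_k(\bar Z)$. The case $k=0$ is the hypothesis. Let $k\ge1$, and call a node *low* if its level is at most $k$. The residual at a low node is again $k$-correct for $\bar Z$.

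Let $k$ be even, and let $Y$ be the set of last vertices of low nodes. The residual at each low node is $(k-1)$-correct for $(Y,\bar Z)$. By induction, $Y\subseteq X_{k-1}(Y,\bar Z)$. Hence $Y\subseteq X$, and $Y$ contains the root.

Let $k$ be odd, and let $u$ be a low node that ends outside $X=X_{k-1}(X,\bar Z)$. By induction, $T_u$ is not $(k-1)$-correct for $(X,\bar Z)$. So $T_u$ has a node $u'$ of level exactly $k$ that ends outside $X$. The node $uu'$ is again low. If the root were outside $X$, repeating this step would give a branch with priorities at most $k$ and infinitely many occurrences of $k$. This contradicts (C2). ∎

For the converse direction, we assemble trees from pieces. Fix $k\ge1$ and $\bar Z$, and let $X=X_k(\bar Z)$. For each $v\in X$, define a set $Z(v)\subseteq X$ with $v\in X_{k-1}(Z(v),\bar Z)$ as follows.

- If $k$ is even, let $Z(v)=X$.
- If $k$ is odd, put $Y_0=\emptyset$ and $Y_{r+1}=X_{k-1}(Y_r,\bar Z)$. Let $Z(v)=Y_r$ for the least $r$ with $v\in Y_{r+1}$.

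Suppose that, for each $v\in X$, we have a tree $T^v$ from $v$ that is $(k-1)$-correct for $(Z(v),\bar Z)$. A *splice* of these trees proceeds in *phases*. A phase that starts in $v$ follows $T^v$. The splice may *restart* at a node where the current phase has level exactly $k$. By (C1), this node ends in some $v'\in Z(v)$, and the next phase follows $T^{v'}$. The splice is *fair* if no branch has a last phase whose largest priority is $k$.

**Lemma 3.** *Every fair splice is $k$-correct for $\bar Z$.*

*Proof.* Completed phases have level $k$. At a node of level $j>k$, the current phase therefore has level $j$, and the node ends in $Z_j$.

Consider a branch with priorities at most $k$. If it has a last phase, then by fairness that phase has only priorities below $k$. The branch is then accepting, by (C2) for that phase. Otherwise, priority $k$ occurs infinitely often. For even $k$, the branch is accepting. For odd $k$, this case cannot occur, because the index $r$ decreases at every restart. ∎

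### 6.2 The Optimal Leakage

**Theorem 2.** *For every $\mathcal K$ and $\varphi$ that admit a correct repair, one can compute an algebraic integer $\lambda\ge1$ and a number $d\in\mathbb N$ such that:*

1. *every correct repair $\sigma$ has $W_\sigma(n)=\Omega(n^d\lambda^n)$;*
2. *for every slow function $f$, some correct repair $\sigma$ has $W_\sigma(n)=O(n^d\lambda^nf(n))$. This repair is computable if $f$ is.*

*Proof.* It suffices to prove the same statement for the widths of accepting strategies from $v_0$ in the game $\mathcal G$ of Lemma 1. We then replace $\lambda$ by $\lambda^3$ and rescale $f$.

For $Z=(Z_1,\dots,Z_p)$, the *layered game* $\mathcal G[Z]$ records the level. Its vertices are the pairs $(v,j)$ with $0\le j\le p$. An edge of priority $j'$ from $v$ to $v'$ yields an edge from $(v,j)$ to $(v',\max(j,j'))$. Call $(v,j)$ *forbidden* if $j\ge1$ and $v\notin Z_j$. Delete all vertices from which no strategy avoids the forbidden ones. The strategies from $(v,0)$ in $\mathcal G[Z]$ are exactly the strategies from $v$ that are 0-correct for $Z$.

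Let $\Gamma$ consist of the constant function 1 and the growth classes of all vertices of all layered games. This set is finite and computable. For $g\in\Gamma$, define

$$\Phi^g(Z)=\{v:\text{some strategy from }v\text{ is 0-correct for }Z\text{ and has width }O(g)\}.$$

This map is monotone. It is computable by Proposition 1 and (2). Let $X^g_k$ be the associated fixpoints. We claim that the optimum is the least $g\in\Gamma$ with $v_0\in X^g_p$.

*The lower bound.* Let $T$ be an accepting strategy from $v_0$. Let $g$ be the largest element of $\Gamma$ with $w_T=\Omega(g)$. Let $\mathcal P$ consist of the strategies whose width is not $\Omega(g')$ for any $g'>g$ in $\Gamma$. This family contains $T$, and it is closed under residuals by (2).

Suppose that $T'\in\mathcal P$ starts in $v$ and is 0-correct for $Z$. Let $g'$ be the growth class of $(v,0)$ in $\mathcal G[Z]$. Then $w_{T'}=\Omega(g')$ by (2), so $g'\le g$. Hence $v\in\Phi^g(Z)$ by Proposition 1.

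Lemma 2 now gives $v_0\in X^g_p$. So the least element $g^*\in\Gamma$ with $v_0\in X_p^{g^*}$ exists, and $w_T=\Omega(g^*)$.

*The upper bound.* Fix $g(n)=(n+1)^d\lambda^n$ in $\Gamma$. We prove the following by induction on $k$:

> For every $\bar Z$, every $v\in X^g_k(\bar Z)$ and every slow $f$, some strategy from $v$ is $k$-correct for $\bar Z$ and has width $O(gf)$.

For $k=0$, this is the definition of $\Phi^g$. Let $k\ge1$. It suffices to obtain width $O(gf^2)$ for every slow $f$ with $f(n)\le n+1$, since we can then replace a given $f$ by $\min(\lfloor\sqrt{f(n)}\rfloor,n+1)$. By induction, for each $v\in X_k^g(\bar Z)$ there is a strategy $T^v$ of width $O(gf)$ that is $(k-1)$-correct for $(Z(v),\bar Z)$.

*Normalizing the pieces.* An *entry* of $T^v$ is a node whose last edge has priority $k$ and whose earlier edges have smaller priorities. Let $u$ be an entry that ends in $v'$. The residual of $T^v$ at $u$ is a strategy from $(v',k)$ in $\mathcal G[V,\dots,V,Z(v),\bar Z]$. By (2) and the bound $f(n)\le n+1$, we have $\lambda_{(v',k)}\le\lambda$.

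Replace the residual at every entry by the positional strategy of Proposition 1 for the corresponding vertex $(v',k)$. This preserves $(k-1)$-correctness. By Proposition 1 and (2), the width of each residual grows by at most a constant factor, uniformly in the horizon and the entry. By (1), the same holds for $T^v$. The nodes at and below the entries are now partitioned into lineages.

*Scheduling the restarts.* Enumerate all finite paths of $\mathcal G$ from the starting vertex as $u_1,u_2,\dots$. Give $u_j$ the *deadline*

$$\tau(u_j)=\min\{n\ge|u_j|:f(n)\ge j\}.$$

At most $f(n)$ paths have a deadline of at most $n$. We splice the strategies $T^v$, viewing their nodes as paths from the start of the whole splice. We restart at a node $u$ exactly when

- the current phase has level $k$, and
- $|u|=\tau(u')$, where $u'$ is the first node of the lineage of $u$.

This splice is fair. Indeed, a last phase with largest priority $k$ passes an entry. By (L1), it then stays in one lineage from the first node of that lineage onwards. It therefore meets the deadline and restarts, a contradiction. By Lemma 3, the splice is $k$-correct.

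*Counting.* Fix an attack on the splice and a horizon $n$. Let $P$ be the set of nodes of depth at most $n$ in the attack at which a phase starts. Distinct lineages have distinct first nodes, so the restarts in $P$ come from at most $f(n)$ lineages. Each lineage restarts at a single depth $\tau$. By (L2), it contributes at most $\kappa\lambda^\tau$ nodes, for a constant $\kappa$. Therefore

$$\sum_{u\in P}\lambda^{-|u|}\le1+\kappa f(n).$$

Every node of depth $n$ belongs to a phase that starts at some $u\in P$. For a constant $\kappa'$, that phase has at most

$$\kappa'g(n-|u|)f(n)\le\kappa'\lambda^{-|u|}g(n)f(n)$$

nodes of depth $n$ in the attack. Summing over $u\in P$ gives the bound $\kappa'g(n)f(n)(1+\kappa f(n))$. This completes the induction. Every step is effective relative to $f$, and the case $k=p$ proves the theorem. ∎

Example 3 of Section 3 shows that the factor $f$ cannot be dropped, and that unbounded memory can be necessary.

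### 6.3 Constant Leakage

When $\lambda=1$ and $d=0$, it remains to decide whether the leakage can be bounded.

**Theorem 3.** *The minimum of $\sup_nW_\sigma(n)$ over all correct repairs, an element of $\mathbb N\cup\{\infty\}$, is computable. If it is finite, a finite-state repair attains it.*

*Proof.* In the game of Lemma 1, let $b(v)$ be the minimum of $\sup_nw_T(n)$ over the accepting strategies $T$ from $v$, or $\infty$ if there is none. A *fork* is a sum vertex with at least two outgoing edges. Its *cost* is the sum of $b$ over the targets of these edges.

By (1), $\sup_nw_T(n)$ is 1 if $T$ meets no fork. Otherwise, it is the supremum of the corresponding values of the residuals at the first forks on the branches of $T$. Hence $b(v)\le k$ iff the owner of the min vertices wins the following parity game from $v$. The opponent moves at all other vertices. The play stops at the first fork, and it is then won iff the cost is at most $k$.

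A fork of cost at most $k$ has only targets with $b<k$. So we can compute the sets $\{v:b(v)\le k\}$ for $k=1,2,\dots$ in turn. A new value $k>1$ can appear only as a cost, and is then at most $\Delta$ times the largest value found before. Since at most $|V|$ finite values occur, we know when to stop. Positional determinacy and induction on $k$ give finite-state strategies. ∎

**Corollary 1.** *The optimal leakage is of exactly one of four kinds, and it is decidable which: constant, unbounded but arbitrarily slow, $\Theta(\log n)$, or $\Theta(n)$. In particular, if some correct repair leaks $o(n)$ bits, then some correct repair leaks $O(\log n)$ bits.*

## 7 Finite-State and Randomized Repair

A *randomized repair* maps the path so far and the current inputs to a distribution on $C$. Its *tree* consists of the finite paths whose choices all have positive probability. It is *correct* if this tree is accepting, so correctness holds on every possible run. We also consider repairs that start in other states, in particular the residual $\sigma_u$ after a node $u$.

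The secret is now a strategy $\beta$ of the high user. It maps the path so far and the current public input to an element of $H$. Define

$$W_\sigma(n)=\max_\alpha\sum_{o\in O^n}\max_\beta\ \Pr\nolimits_{\sigma,\alpha,\beta}[o],\qquad\gamma(\sigma)=\limsup_nW_\sigma(n)^{1/n}.$$

The logarithm of the sum is the min-entropy capacity of the channel from $\beta$ to $o$ [8]. The *leakage rate* is $\log\gamma(\sigma)$. For deterministic repairs, $W_\sigma$ agrees with the definition in Section 4.

The function $W_\sigma$ is nondecreasing, and $1\le\gamma(\sigma)\le|O|$. Moreover, $\gamma(\sigma_u)\le\gamma(\sigma)$ for every node $u$, because the two users can reach $u$ with a fixed positive probability.

Let $\mathcal C$ be the class of deterministic repairs or the class of randomized repairs. Let $\lambda_{\mathcal C}$ be the infimum of $\gamma$ over the correct repairs in $\mathcal C$. For the deterministic class, this is the number $\lambda$ of Theorem 2.

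**Theorem 4.** *For either class $\mathcal C$ and every rational $\varepsilon>0$, one can compute $\lambda_{\mathcal C}$ to within $\varepsilon$. One can also construct a correct finite-state repair $\sigma\in\mathcal C$ with $\gamma(\sigma)\le\lambda_{\mathcal C}+\varepsilon$.*

We again start with safety, and then apply Section 6.1, this time to $\mathcal K$ itself.

### 7.1 Certificates for Safety

Extend $\mathcal K$ by the level, as in Section 6.2. This gives $N=|S|(p+1)$ layered states. Fix a block length $m\ge1$ and a rational $\mu\ge1$, and put $\nu_0=N^{1/m}\mu$.

Let $Y$ be a set of layered states, and let $\sigma$ be a repair for $m$ rounds that stays in $Y$. For $x\in\mathbb R_{>0}^Y$, define

$$q_{\sigma,\alpha}(o,y')=\max_\beta\Pr\nolimits_{\sigma,\alpha,\beta}[\text{the observations are }o\text{ and the last state is }y'],$$

$$\mathrm{cost}(\sigma,x)=\max_\alpha\sum_{o\in O^m}\sum_{y'\in Y}q_{\sigma,\alpha}(o,y')\,x_{y'}.$$

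A *certificate* for a state $s$ and sets $Z=(Z_1,\dots,Z_p)$ consists of:

- a set $Y$ of layered states that contains $(s,0)$ and no state forbidden by $Z$;
- a vector $x\in\mathbb R_{>0}^Y$;
- for each $y\in Y$, a repair $\sigma^y\in\mathcal C$ for $m$ rounds from $y$ that stays in $Y$ and has $\mathrm{cost}(\sigma^y,x)\le\nu_0^mx_y$.

Let $\Phi(Z)$ be the set of states that have a certificate. This map is monotone. It is computable, because the existence of a certificate is a first-order sentence over the reals.

**Lemma 4.**

1. *If $s\in\Phi(Z)$, then some finite-state repair $\sigma\in\mathcal C$ from $s$ is 0-correct for $Z$ and has $W_\sigma(n)=O(\nu_0^n)$.*
2. *If some repair $\sigma\in\mathcal C$ from $s$ is 0-correct for $Z$ and has $\gamma(\sigma)<\mu$, then $s\in\Phi(Z)$.*

*Proof.* (1) Every $m$ rounds, forget the past and start $\sigma^y$ for the current state $y$. Let $\omega_j(y)$ be the value $W(jm)$ of this repair from $y$. Splitting each probability according to the state after the first block gives $\omega_{j+1}(y)\le\mathrm{cost}(\sigma^y,\omega_j)$. By induction, $\omega_j\le\nu_0^{jm}x/\min_yx_y$. Since $W$ is nondecreasing, the claim follows.

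(2) Let $Y$ be the set of layered states that $\sigma$ can reach. Let $b_n(y)$ be the infimum of $W(n)$ over the repairs in $\mathcal C$ from $y$ that stay in $Y$. The residuals of $\sigma$ show that $b_n(y)=O(\mu_0^n)$ for some $\mu_0<\mu$.

Let $E(x)_y$ be the infimum of $\mathrm{cost}(\sigma',x)$ over the repairs $\sigma'\in\mathcal C$ for $m$ rounds from $y$ that stay in $Y$. The map $E$ is monotone and positively homogeneous, and $E(\mathbf 1)\ge\mathbf 1$. We claim that

$$b_{m+n}\ge E(b_n)/N.\tag{4}$$

Take any repair $\sigma'\in\mathcal C$ from $y$ that stays in $Y$, and any attacker $\alpha$ for the first $m$ rounds. For each possible $o\in O^m$, choose a state $y_o$ that maximizes $q_{\sigma',\alpha}(o,y_o)\,b_n(y_o)$. Choose also a strategy $\beta_o$ that attains $q_{\sigma',\alpha}(o,y_o)$.

Conditioned on $o$ and $y_o$ under $\beta_o$, the continuation of $\sigma'$ is a mixture of residuals from $y_o$. Choosing each next move with its conditional probability turns this mixture into an equivalent randomized repair $\sigma''$, which stays in $Y$ (Kuhn's theorem [20]). If $\sigma'$ is deterministic, the mixture is a single residual. In both cases $\sigma''\in\mathcal C$, so $W_{\sigma''}(n)\ge b_n(y_o)$.

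After $o$, let the attacker continue optimally against $\sigma''$. For each continuation $o'\in O^n$, let the high user play $\beta_o$ and then maximize the probability of $o'$ under $\sigma''$. This shows

$$W_{\sigma'}(m+n)\ge\sum_oq_{\sigma',\alpha}(o,y_o)\,b_n(y_o)\ge\frac1N\sum_{o,y'}q_{\sigma',\alpha}(o,y')\,b_n(y').$$

Maximizing over $\alpha$ proves (4).

Since $b_0=\mathbf 1$, inequality (4) gives $E^j(\mathbf 1)\le N^jb_{jm}=O((N\mu_0^m)^j)$. Pick $\theta$ with $N\mu_0^m<\theta<\nu_0^m$, and $J\ge1$ with $E^J(\mathbf 1)\le\theta^J\mathbf 1$. Take the coordinatewise minimum

$$x=\min_{0\le j<J}\theta^{-j}E^j(\mathbf 1).$$

Then $x>0$ and $E(x)\le\theta x$. Because $\theta<\nu_0^m$, repairs that nearly attain $E(x)$ form a certificate. ∎

### 7.2 General Specifications

*Proof of Theorem 4.* Let $X_k$ be the fixpoints of Section 6.1 for the map $\Phi$ of Section 7.1. The trees of the repairs in $\mathcal C$ with $\gamma<\mu$ form a family that is closed under residuals. Lemmas 2 and 4 therefore give

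$$\lambda_{\mathcal C}<\mu\ \Longrightarrow\ s_{init}\in X_p.\tag{5}$$

Conversely, we prove the following by induction on $k$:

> For every $\bar Z$, every $s\in X_k(\bar Z)$ and every $\nu>\nu_0$, some finite-state repair $\sigma\in\mathcal C$ from $s$ is $k$-correct for $\bar Z$ and has $W_\sigma(n)=O(\nu^n)$.

The case $k=0$ is Lemma 4. For $k\ge1$, choose $\nu_1$ with $\nu_0<\nu_1<\nu$. By induction, for each $s\in X_k(\bar Z)$ there is a finite-state repair $\sigma^s$ that is $(k-1)$-correct for $(Z(s),\bar Z)$. These repairs satisfy $W_{\sigma^s}(n)\le\kappa\nu_1^n$ for a common constant $\kappa$. Choose $J\ge1$ so large that

$$\rho=|S|\,\kappa\sum_{n\ge J}(\nu_1/\nu)^n<1 .$$

Splice the repairs $\sigma^s$, restarting as soon as the current phase has level $k$ and length at least $J$. The resulting repair $\sigma$ is finite-state. The splice is fair, so $\sigma$ is $k$-correct by Lemma 3.

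Fix an attacker. Classify the paths of length $n$ by the lengths $n_1,\dots,n_r\ge J$ of their completed phases, the states in which these phases end, and the length $n_{r+1}$ of the current phase. A maximum over $\beta$ of a sum is at most the sum of the maxima. So we may bound each class separately.

Within one class, condition on the path up to a restart. The probability of any observations in the next phase is then at most their maximal probability under the relevant $\sigma^s$. This bound depends on the earlier path only through its observations, which determine how the attacker continues. Summing over the observations, from the last phase to the first, shows that the class contributes at most $\prod_{j=1}^{r+1}\kappa\nu_1^{n_j}$. Hence

$$\sum_nW_\sigma(n)\,\nu^{-n}\le\sum_{r\ge0}\rho^r\cdot\kappa\sum_{n\ge0}(\nu_1/\nu)^n<\infty .$$

This completes the induction. Certificates can be found with real algebraic entries, and all constants are computable from them, so the construction is effective.

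We have shown that $s_{init}\notin X_p$ implies $\lambda_{\mathcal C}\ge\mu$, by (5). We have also shown that $s_{init}\in X_p$ yields a correct finite-state repair with $\gamma\le\nu$, for any $\nu>N^{1/m}\mu$. Choose $m$ so that $N^{1/m}$ is close enough to 1. Test the points $\mu$ of a sufficiently fine grid in $[1,|O|+1]$. The least point with $s_{init}\in X_p$ gives both the approximation and the repair. ∎

## 8 Related Work

Repair for HyperLTL was introduced in [6]. It was extended to controllers in [7] and to syntax-guided repair in [4]. Synthesis from HyperLTL is undecidable in general, but decidable for fragments that include noninterference against one observer [13]. Kupferman, Leshkowitz and Shamash Halevy [21] synthesize systems that keep specified secrets from an observer. These works enforce a given policy and do not optimize the growth of a leak.

Our leakage measure comes from [8,18,26], and its interactive form from [23]. Bounds on leakage are model checked in [14]. The closest result is the dichotomy of Mestel [23], which concerns a single deterministic system and comes with a polynomial-time algorithm. Corollary 1 is its counterpart for the optimum over all correct implementations, where a new, arbitrarily slow regime appears. Leakage-minimal design has been studied for one-shot channels [16]. Timing leaks have been mitigated by batching and by predictive schedules [3,19,28], and the repairs in Section 3 are of this kind.

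Without priorities, branching games are essentially the *entropy games* of Asarin et al. [2] and Akian et al. [1], for which the exponential rate and positional optimality are known. The finer asymptotics for one player belong to the theory of multiplicative decision chains [25,31]. Our proof of Proposition 1 borrows Blackwell's Laurent expansions [5] and the idea behind Kohlberg's invariant half-lines [17].

Lemma 1 follows the standard approach to hierarchical information [22]. The nested fixpoint is modeled on the $\mu$-calculus formula for parity games [12,29], with an entire safety game in place of the predecessor operator. Long phases between liveness steps appear in mean-payoff parity games [9], where the payoff belongs to a single play. Here the costs of all branches add up. Restarting them together can increase the degree $d$, which is why Theorem 2 schedules the lineages separately. The vector $x$ at the end of Lemma 4 is a standard device of nonlinear Perron–Frobenius theory [15].

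## 9 Conclusion and Future Work

We have determined how little a correct repair of a finite-state reactive system can leak. For deterministic repairs, the optimum is $n\log\lambda+d\log n$ up to an arbitrarily slowly growing term, and both parameters are computable. For randomized repairs, the optimal rate is computable to any precision. Finite-state repairs approach the optimal rate in both models.

Several questions remain open. Our procedure for $\lambda$ and $d$ enumerates all layered games over a game of exponential size, and we have not determined the exact complexity of the problem. For randomized repairs, we do not know whether the optimal rate is algebraic or whether exact comparison with a threshold is decidable. It would also be interesting to treat almost-sure correctness, and high users who see only part of the run.
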